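\documentclass[aps,pre,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\result}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\title{The Minimal Minkowski Embedding of Markov Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetrized Kullback-Leibler divergence embeds the $M$-parameter family of Markov chains on a network of $N$ states in a Minkowski space with $M$ space and $M$ time dimensions. We construct an embedding in $M+2N$ dimensions, only $N$ of them timelike, which has the same Fisher metric and reproduces the divergence within an explicit factor. On large dense networks this halves the dimension and lowers the number of time dimensions from order $N^2$ to $N$. If the network contains three edge-disjoint spanning trees, no embedding of the Fisher metric is smaller. If it contains four, the smallest embedding is unique, and the Fisher metric alone determines the activities and the entropy production. Matching the divergence to fourth order, by contrast, requires $M+M$ dimensions on every network.
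\end{abstract}

\maketitle

\section*{Context and objectives}

A family of stochastic models is easier to analyze once it is drawn in a flat space where intervals measure statistical distinguishability \cite{QEA23}. For distributions on a finite set, the square roots of the probabilities give such a picture \cite{BR}. This does not carry over directly to Markov dynamics. Square roots of trajectory probabilities need a number of coordinates that grows with the duration, and square roots of one-step fluxes give the wrong metric.

Teoh et al.\ showed that the symmetrized Kullback-Leibler (KL) divergence embeds any exponential family with $M$ parameters in a Minkowski space of $M+M$ dimensions \cite{TQS20}. Markov chains form an exponential family in an extended sense \cite{N05,WW21}, and Andrieux obtained the corresponding $M+M$ embedding, with coordinates built from currents, affinities, activities and kinetic forces \cite{A24}. In the examples of Ref.~\cite{TQS20}, this divergence needed fewer dimensions than the other symmetrized R\'enyi divergences, and this economy is the reason given in Ref.~\cite{A24} for preferring it. To our knowledge, $2M$ has remained the smallest dimension available for general Markov chains, and no matching lower bound is known.

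This paper finds the smallest dimension for all sufficiently connected networks. It equals $M+2N$, where $N$ is the number of states. The minimum is taken over all smooth embeddings that induce the Fisher metric, whichever divergence they represent, and it is attained by explicit coordinates. We also show that the embedding of Ref.~\cite{A24} becomes optimal once the KL divergence must be matched to fourth order.

Several ingredients are borrowed. The flux description of the Fisher geometry is due to Nagaoka \cite{N05}. Hellinger divergences between chains, weighted by one fixed distribution, belong to the family studied in Ref.~\cite{WC23}. Bounding a signature through a Gram matrix is standard in multidimensional scaling \cite{KMS25}. Our curvature arguments use the type number of Allendoerfer and Chern \cite{A39,C44}, and we evaluate it with spanning trees, following an idea from the rigidity theory of frameworks \cite{TW}.

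\section{The space of Markov chains}

\subsection{Dynamics and thermodynamics}

Let $G$ be a connected graph on $N\geq 2$ states. Each edge carries one transition in each direction, and self-transitions are allowed. We write $K$ for the total number of transitions and $\Lambda_G$ for the set of stochastic matrices $P$ that are positive exactly on them. This set has dimension $M=K-N$.

A chain has a unique stationary state $\pi$ and fluxes $q_{ij}=\pi_iP_{ij}$. The current and activity of an edge $e=\{i,j\}$ are
\be
J_e=q_{ij}-q_{ji}\, ,\qquad Y_e=q_{ij}+q_{ji}\, .
\ee
The affinity $A_c$ of a cycle is the sum of $\ln(q_{ij}/q_{ji})$ along it, and the entropy production is $\Delta_iS=\sum_eJ_e\ln(q_{ij}/q_{ji})$ \cite{S76}. The time-reversed chain $P^*$ has fluxes $q^*_{ij}=q_{ji}$.

\subsection{Flux representation}

A {\it circulation} is a real function $v_{ij}$ on the transitions such that
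\be
v_i\equiv\sum_jv_{ij}=\sum_jv_{ji}\, .
\ee
The map $P\mapsto q$ identifies $\Lambda_G$ with the convex set of positive circulations of total mass one \cite{N05,WW21}. Tangent vectors are the circulations with $\sum_iv_i=0$.

We let a single index $l$ run over the $K$ transitions and the $N$ states, and set
\be
(p_l,\epsilon_l)=\begin{cases}(q_{ij},+1)&\text{for a transition,}\\ (\pi_i,-1)&\text{for a state.}\end{cases}
\ee
With $\Delta$ denoting the difference between two chains, the symmetrized KL divergence is
\be
D_S(P,P')=\sum_{ij}\Delta q_{ij}\,\Delta\ln P_{ij}=\sum_l\epsilon_l\,\Delta p_l\,\Delta\ln p_l\, .
\label{DS}
\ee
Its quadratic term is the Fisher metric
\be
g(v,v)=\sum_l\epsilon_l\frac{v_l^2}{p_l}=\sum_{ij}q_{ij}\left(\frac{v_{ij}}{q_{ij}}-\frac{v_i}{\pi_i}\right)^2 .
\label{g}
\ee
This metric is positive definite: $g(v,v)=0$ gives $v_{ij}=v_iP_{ij}$, so $v_i$ is a stationary vector of zero sum and vanishes.

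\subsection{Embeddings}

Let $\mathbb R^{n_+,n_-}$ be the flat space with $n_+$ spacelike and $n_-$ timelike directions, and let $\ip{\cdot}{\cdot}$ be its scalar product. A smooth map $\Phi$ from a nonempty open subset of $\Lambda_G$ to this space defines the interval
\be
D_\Phi(P,P')=\ip{\Delta\Phi}{\Delta\Phi}\, .
\ee
We call $\Phi$ {\it isometric} if the quadratic term of $D_\Phi$ is $g$. We call it {\it accurate to fourth order} if $D_\Phi=D_S+O(|\Delta q|^5)$, locally uniformly.

The embedding of Ref.~\cite{A24} rests on the identity
\be
D_S=\frac12\sum_\alpha\Delta A_\alpha\Delta J_\alpha+\frac12\sum_e\Delta X_e\Delta Y_e\, ,
\label{And}
\ee
where the sums run over independent currents and activities, and the $X_e$ are kinetic forces. Each of the $M$ products is a difference of two squares, which gives $D_\Phi=D_S$ in $\mathbb R^{M,M}$.

\section{Embedding in Minkowski space}

The metric (\ref{g}) is the Fisher metric of the fluxes minus that of the stationary state. We therefore assign one spacelike coordinate to each transition and one timelike coordinate to each state:
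\be
x_{ij}=2\sqrt{\pi_iP_{ij}}\, ,\qquad x_i=2\sqrt{\pi_i}\, ,
\label{x}
\ee
with $\ip{x}{x'}=\sum_l\epsilon_lx_lx'_l$. Since $q$ and $\pi$ are normalized, the interval is
\bea
D_H(P,P')&=&8\sum_i\sqrt{\pi_i\pi'_i}-8\sum_{ij}\sqrt{q_{ij}q'_{ij}}\nonumber\\
&=&4\sum_{ij}\sqrt{\pi_i\pi'_i}\left(\sqrt{P_{ij}}-\sqrt{P'_{ij}}\right)^2 .\quad
\label{DH}
\eea
By the first line, $D_H/8$ is the Bhattacharyya overlap that the two stationary processes lose in their first step. By the second, $D_H$ is symmetric and is positive unless $P=P'$.

Our first main result compares this interval with $D_S$. All proofs are in the Appendix.

\result{Result 1 (embedding)}{For every $G$, the coordinates (\ref{x}) embed $\Lambda_G$ isometrically in $\mathbb R^{M+N,N}$. For any two chains,
\be
D_H\leq D_S\leq D_H\cosh\delta\, ,
\label{sandwich}
\ee
where $\delta$ is the largest of the numbers $|\Delta\ln P_{ij}|$ and $|\Delta\ln\pi_i|$.}

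Thus $D_H$ and $D_S$ agree through third order. The factor in (\ref{sandwich}) depends neither on the size of the network nor on the distance from equilibrium. It is below $1.005$ when all these probabilities agree within a factor $1.1$, and at most $1.25$ when they agree within a factor $2$.

The dimension $M+2N$ is smaller than $2M$ whenever there are more than three transitions per state on average. The number of time dimensions is smaller whenever there are more than two. Our second main result shows that no other divergence can do better on well-connected networks.

\result{Result 2 (minimality and uniqueness)}{Let $\Phi$ be an isometric map from a connected open subset of $\Lambda_G$ to a flat space of dimension $n$ and arbitrary signature.

(a) If $G$ has three edge-disjoint spanning trees, then
\be
n\geq M+2N\, .
\ee

(b) If $G$ has four edge-disjoint spanning trees and $n=M+2N$, then the signature is $(M+N,N)$ and $\Phi=Ox+x_0$, with $O$ a constant linear isometry and $x_0$ a constant vector. In particular, $D_\Phi=D_H$.

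(c) If every state has at least $d\geq6$ other states as neighbors, then, without any assumption on trees,
\be
n\geq M+2N-\frac{6N}{d+1}\, .
\ee}

A graph has $k$ edge-disjoint spanning trees whenever at least $2k$ edges must be removed to disconnect it \cite{NWT}. Part (a) therefore covers every 6-edge-connected network, and part (b) every 8-edge-connected one.

The saving in dimension comes with the fourth-order error allowed by (\ref{sandwich}). The next result shows that such an error is unavoidable.

\result{Result 3 (fourth order)}{For every $G$, a map that is accurate to fourth order on some open subset of $\Lambda_G$ needs at least $M$ spacelike and $M$ timelike dimensions.}

Together with Eq.~(\ref{And}), these results give the minimal dimension at every order of accuracy. On a network with three edge-disjoint spanning trees,
\be
n_{\min}=\begin{cases}M+2N&\text{to match $D_S$ to order 2 or 3,}\\ 2M&\text{to order 4 or more, or exactly.}\end{cases}
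\ee

Results 1, 2(a) and 2(b) also hold in continuous time, with rates in place of the $P_{ij}$ and $M$ the number of rates. The coordinates for that case are given at the end of the Appendix.

\section{Geometry and transport properties of the minimal embedding}

\subsection{The light cone and the time directions}

Normalization gives $\ip{x}{x}=0$. All models therefore lie on a single light cone, whose apex is the origin, and $D_H=-2\ip{x}{x'}$.

The time coordinates record the stationary state and nothing else. Chains with a common stationary state, such as the samplers of a given distribution, lie in one Euclidean slice. On such a slice $\sqrt{D_H}$ obeys the triangle inequality.

\subsection{Symmetric and antisymmetric coordinates}

The embedding retains the separation by time reversal found in Ref.~\cite{A24}. For each edge, define
\be
U_e=\frac{x_{ij}+x_{ji}}{\sqrt2}\, ,\qquad W_e=\frac{x_{ij}-x_{ji}}{\sqrt2}\, .
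\ee
Time reversal is the reflection $W\to-W$, and the equilibrium chains are those with $W=0$. The transport variables are
\bea
Y_e&=&\tfrac14\left(U_e^2+W_e^2\right),\qquad J_e=\tfrac12U_eW_e\, ,\nonumber\\
A_c&=&4\sum_{e\in c}{\rm artanh}\,(W_e/U_e)\, ,
\eea
with edges oriented along the cycle in the last formula. In the plane of an edge, the radius thus fixes the activity and the polar angle fixes the thermodynamic force.

Every antisymmetric coordinate is spacelike. Their contribution $\sum_e(\Delta W_e)^2$ to the interval is never negative, whereas the first term of Eq.~(\ref{And}) can be (Section~\ref{ex}).

\subsection{Entropy production as an invariant of the metric}

The Fisher geometry of probability distributions is that of a sphere, so no local measurement of lengths can tell one distribution from another. Result 2(b) implies that Markov chains behave very differently.

\result{Result 4 (symmetries)}{Let $G$ have four edge-disjoint spanning trees. Every Fisher isometry from a connected open subset of $\Lambda_G$ into $\Lambda_G$ is a graph automorphism combined with the exchange $q_{ij}\leftrightarrow q_{ji}$ on a fixed set of edges. If no single state disconnects $G$, this exchange is either the identity or time reversal.}

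Two chains with isometric neighborhoods therefore have the same activities and the same absolute currents, up to a relabeling of the states. They also have the same entropy production. Reference~\cite{A24} obtains $\Delta_iS$ as a divergence between two chains that may be far apart, such as $P$ and $P^*$. On these networks it is already fixed by the metric in an arbitrarily small neighborhood of $P$.

\section{Examples}\label{ex}

Table~\ref{tab} compares the two embeddings on three families of networks. The complete graph has $\lfloor N/2\rfloor$ edge-disjoint spanning trees. The graph of $L$ spins under single flips is $L$-edge-connected, and the periodic cubic lattice of side at least three is 6-edge-connected.

\begin{table}[t]
\caption{{\bf Total dimension and number of time dimensions.} Self-transitions are included for the complete graph only. The new total is minimal for $N\geq6$ in the first row, for $L\geq6$ in the second, and always in the third.}
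\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{Ref.~\cite{A24}}&\multicolumn{2}{c}{Eq.~(\ref{x})}\\
Network&total&time&total&time\\ \hline
Complete&$2(N^2-N)$&$N^2-N$&$N^2+N$&$N$\\
$L$ spins&$2(L-1)N$&$(L-1)N$&$(L+1)N$&$N$\\
Cubic&$10N$&$5N$&$7N$&$N$
\end{tabular}
\end{ruledtabular}
\end{table}

For a general chain on 100 states, the dimension drops from 19\,800 to 10\,100 and the number of time dimensions from 9\,900 to 100. By Result 2, this embedding is minimal and unique.

The coordinates also apply to restricted families, although the lower bounds concern the full space $\Lambda_G$. Take the molecular motor of Refs.~\cite{AG06,A24}, a ring of $2\ell$ states whose forward probabilities alternate between $f_1$ and $f_2$. Its stationary state is uniform, so the time coordinates are constant. With $f_k=\sin^2\vartheta_k$,
\be
D_H=8\sin^2\frac{\Delta\vartheta_1}{2}+8\sin^2\frac{\Delta\vartheta_2}{2}\, .
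\ee
The motors form part of a flat torus in Euclidean $\mathbb R^4$, in place of a surface in $\mathbb R^{2,2}$.

Here $2\ell J=f_1+f_2-1$ and ${\rm e}^{A/\ell}=f_1f_2/[(1-f_1)(1-f_2)]$. Going from $(f_1,f_2)=(0.7,0.7)$ to $(0.99,0.3)$ lowers the first quantity from $0.4$ to $0.29$ and raises the second from $49/9$ to $297/7$. The term $\Delta A\,\Delta J$ in Eq.~(\ref{And}) is thus negative for this pair.

\section{Summary and outlook}

One space dimension per transition and one time dimension per state suffice to embed the Fisher geometry of Markov dynamics. On well-connected networks this dimension is the smallest possible, and it singles out the divergence $D_H$. The $M+M$ embedding is optimal for the more demanding task of matching the symmetrized KL divergence to fourth order. It also remains the appropriate one for very distant chains, since $D_H\leq8$ while $D_S$ is unbounded.

We have not determined the minimal isometric dimension for sparse networks. With at most three transitions per state on average, $M+2N$ is no smaller than $2M$. On the square lattice it is smaller, but there are too few edges for three disjoint spanning trees, and a matching lower bound would need a finer curvature argument.

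\section*{Appendix: Derivation of the results}

\subsection*{1. Comparison of the divergences (Result 1)}

A tangent vector $v$ has image $w_l=v_l/\sqrt{p_l}$ under (\ref{x}), so $\ip{w}{w}=g(v,v)$. The map has the smooth inverse $P_{ij}=x_{ij}^2/x_i^2$ and is therefore an isometric embedding.

For each transition, put $t=\Delta\ln P_{ij}$ and $u=\Delta\ln\pi_i$, and let $f(t)={\rm e}^t-1-t\geq0$. The rows of $P$ and $P'$ sum to one, so
\be
D_S=\sum_{ij}\left[q_{ij}f(-t)+q'_{ij}f(t)\right].
\label{DSf}
\ee
Hence $D_S$ and $D_H$ are the sums, with the same weights $(q_{ij}q'_{ij})^{1/2}$, of
\bea
\phi_S&=&{\rm e}^{(u+t)/2}f(-t)+{\rm e}^{-(u+t)/2}f(t)\, ,\nonumber\\
\phi_H&=&16\sinh^2(t/4)\, .
\eea
We compare them term by term. We have $\phi_S\geq2\sqrt{f(t)f(-t)}$, and
\bea
f(t)f(-t)&=&\sum_{k\geq2}(4k-2)\frac{t^{2k}}{(2k)!}\, ,\nonumber\\
64\sinh^4(t/4)&=&\sum_{k\geq2}8\left(1-4^{1-k}\right)\frac{t^{2k}}{(2k)!}\, .
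\eea
The coefficients are equal at $k=2$, and the first is larger for $k\geq3$. Thus $\phi_S\geq\phi_H$.

Both terms vanish at $t=0$. For $t\neq0$, expanding ${\rm e}^{\pm u/2}$ gives
\be
\frac{\phi_S}{\phi_H}=\frac t4\coth\frac t4\left[\cosh\frac u2+\left(\coth\frac t2-\frac2t\right)\sinh\frac u2\right].
\ee
For $y>0$ we have $0\leq\coth y-1/y\leq\tanh y$, the second inequality being $\sinh2y\geq2y$. Also $(t/4)\coth(t/4)\leq\cosh(t/4)\leq\cosh(t/2)$. Therefore
\be
\frac{\phi_S}{\phi_H}\leq\cosh\frac{|u|+|t|}{2}\leq\cosh\delta\, ,
\ee
which proves (\ref{sandwich}).

\subsection*{2. Normal vectors and curvature}

We use the Gauss, Codazzi and Weingarten equations, which hold in any signature \cite{ON83}. Normal spaces are nondegenerate because $g$ is positive definite.

Let $\mathcal N$ be the space of vectors $\nu$ of the form
\be
\nu_{ij}=a_i+b_j\, ,\qquad\nu_i=a_i+b_i+c\, ,
\label{nu}
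\ee
and let $B_\nu$ be the diagonal matrix with entries $\nu_l$. Stationarity and normalization give
\be
\ip{x}{B_\nu x}=-4c\quad\text{on }\Lambda_G\, .
\label{quadric}
\ee
If $\nu=0$, then $c=0$ by (\ref{quadric}), so $b=-a$, and $a$ is constant because $G$ is connected. Hence $\dim\mathcal N=2N$.

Differentiating (\ref{quadric}) shows that $B_\nu x$ is normal to the manifold. No $x_l$ vanishes and the codimension is $2N$, so these vectors fill the normal space. Differentiating again gives the second fundamental form $h$: for tangent vectors $w$ and $w'$,
\be
\ip{h(w,w')}{B_\nu x}=-\ip{B_\nu w}{w'}\, .
\label{h}
\ee

Let $h^\mu$ be the components of $h$ in an orthonormal normal frame with signs $\sigma_\mu$, and write $h^\mu(w)$ for the covector $h^\mu(w,\cdot)$. The Gauss equation expresses the curvature two-form of $g$ as
\be
R(w,w')=\sum_\mu\sigma_\mu\,h^\mu(w)\wedge h^\mu(w')\, .
\label{gauss}
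\ee
Any isometric map into $n$ dimensions expresses the same form as a sum of $n-M$ such products, each of rank at most two. Consequently
\be
n-M\geq\tfrac12\,{\rm rank}\,R(w,w')\, .
\label{rank}
\ee

We thus need to count the linear relations among the covectors $h^\mu(w^s)$, for tangent vectors $w^1,\dots,w^{k-1}$. By (\ref{h}), a relation is a choice of $\nu^1,\dots,\nu^{k-1}\in\mathcal N$ for which $\sum_sB_{\nu^s}w^s$ is normal. This sum then equals $-B_{\nu^0}x/2$ for a unique $\nu^0\in\mathcal N$. Writing $w^s_l=v^s_l/\sqrt{p_l}$ and $v^0=q$, the relations correspond one to one to the solutions of
\be
\sum_{s=0}^{k-1}\nu^s_l\,v^s_l=0\quad\text{for all }l\, .
\label{sys}
\ee

It suffices to study (\ref{sys}) for a convenient choice of $k$ arbitrary circulations. Suppose that its solution space has dimension $r$ for one such choice. Take a nonzero minor of the largest size, and keep $v^1,\dots,v^{k-1}$ fixed. This minor is a nonzero homogeneous polynomial in $v^0$, so it is nonzero for $v^0=q$ in a dense open subset of $\Lambda_G$. Subtracting multiples of $q$ from the other $v^s$ makes them tangent and only redefines $\nu^0$. At each point of this subset, there are therefore $k-1$ tangent vectors with at most $r$ independent relations.

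\subsection*{3. Spanning trees (Results 2(a) and 2(c))}

\result{Lemma}{If $G$ has $k$ edge-disjoint spanning trees, there are circulations $v^0,\dots,v^{k-1}$ for which (\ref{sys}) has only the zero solution.}

{\it Proof.} Call the trees $T_s$, and let $C_s^+$ and $C_s^-$ be the two classes of the proper two-coloring of $T_s$. Take $v^s_{ij}=v^s_{ji}$ nonzero on the edges of $T_s$ and zero elsewhere. Any symmetric function is a circulation.

On an edge of $T_s$, Eq.~(\ref{sys}) reads
\be
a^s_i+b^s_j=0=a^s_j+b^s_i\, .
\label{edge}
\ee
So $a^s-b^s$ is constant, and $a^s+b^s=\pm\gamma^s$ on $C_s^\pm$ for some number $\gamma^s$. The equations for the states become
\be
\sum_{s,\pm}(c^s\pm\gamma^s)\,v^s_i\,{\bf 1}[i\in C_s^\pm]=0\, .
\ee
If the $2k$ vectors $v^s_i\,{\bf 1}[i\in C_s^\pm]$ in $\mathbb R^N$ are independent, then $c^s=\gamma^s=0$ and all $\nu^s$ vanish. It remains to choose edge weights that make them independent.

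We first check that any $m$ of the sets $C_s^\pm$ cover at least $m$ states. Counting edges gives $k(N-1)\leq N(N-1)/2$, so $N\geq2k$. This settles the case where the sets cover all states. If they miss a state $i$, they come from $m$ different trees. In each of these trees, $i$ has a neighbor in the chosen set, and these neighbors are distinct because the trees share no edge. By Hall's marriage theorem, there are then $2k$ distinct states $i_s^\pm\in C_s^\pm$.

On a tree, the $N-1$ edge weights can be recovered from the sums $v^s_i$ by removing leaves one at a time. These sums have equal totals on $C_s^+$ and $C_s^-$. By dimension, every vector with equal totals occurs. We may thus take $v^s_i=1$ at $i_s^\pm$ and $v^s_i=0$ elsewhere, which turns the $2k$ vectors into distinct unit vectors. A small perturbation makes all tree weights nonzero and preserves independence. $\square$

\medskip
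For Result 2(a), take $k=3$. On a dense open set, the $4N$ covectors $h^\mu(w^1)$ and $h^\mu(w^2)$ are independent, so $R(w^1,w^2)$ has rank $4N$. The domain of $\Phi$ meets this set, and (\ref{rank}) gives $n-M\geq2N$.

For Result 2(c), we use the forest form of the Nash-Williams--Tutte theorem \cite{NWT}. The largest total number of edges in three edge-disjoint forests is $3(N-1)-\kappa$, where
\be
\kappa=\max_{\mathcal P}\left[3(|\mathcal P|-1)-e(\mathcal P)\right].
\ee
The maximum is over partitions of the states, and $e(\mathcal P)$ counts the edges between different parts. A part with $m\leq d$ states has at least $m(d-m+1)\geq d\geq6$ outgoing edges. Sharing each edge between its two ends, such a part contributes at least 3 to $e(\mathcal P)$. There are at most $N/(d+1)$ larger parts, so $\kappa+3\leq3N/(d+1)$.

Put nonzero symmetric weights on three optimal forests. Counting isolated states, they have $\kappa+3$ components in all. Equation (\ref{edge}) leaves two constants per component. The $c^s$ add three more, and the three shifts $a^s=-b^s={\rm const}$ do not affect the $\nu^s$. So $r\leq2(\kappa+3)$.

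The matrix of $R(w^1,w^2)$ is $H^T\Omega H$, where $\Omega$ is an invertible $4N\times4N$ matrix and the rows of $H$ are the $4N$ covectors. On a dense open set $H$ has rank at least $4N-r$, and Sylvester's rank inequality gives ${\rm rank}\,R\geq4N-2r$. By (\ref{rank}),
\be
n-M\geq2N-r\geq2N-\frac{6N}{d+1}\, .
\ee

\subsection*{4. Uniqueness (Result 2(b))}

We follow the Allendoerfer--Chern argument \cite{A39,C44}, written out because the signature is indefinite and is not prescribed. It uses Cartan's lemma: if the covectors $\beta^\mu$ are independent and $\sum_\mu\alpha^\mu\wedge\beta^\mu=0$, then each $\alpha^\mu$ lies in their span.

Apply the Lemma with $k=4$. Near each point of a dense open set, there are smooth vector fields $w^1,w^2,w^3$ whose $6N$ covectors $h^\mu(w^s)$ are independent. Let $H_s$ be the span of the $h^\mu(w^s)$, and mark the corresponding objects for $\Phi$ by a tilde.

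For $s\neq s'$, the form $R(w^s,w^{s'})$ has rank $4N$ and image $H_s\oplus H_{s'}$. By the Gauss equation for $\Phi$, this image lies in $\tilde H_s+\tilde H_{s'}$, which has dimension at most $4N$. The two spaces are therefore equal, and each $\tilde H_s$ has dimension $2N$. Now
\be
\tilde H_1\subset(H_1\oplus H_2)\cap(H_1\oplus H_3)=H_1\, ,
\ee
and likewise for the other indices. Hence $\tilde h(w^s)=Z_s\,h(w^s)$ with smooth invertible matrices $Z_s$.

Comparing the two Gauss equations gives $Z_s^T\tilde\sigma Z_{s'}=\sigma$ for $s\neq s'$, where $\sigma$ and $\tilde\sigma$ are the diagonal matrices of signs. Taking $s=1$ shows $Z_2=Z_3$, and taking $s=2$ shows $Z_1=Z_3$. The common matrix satisfies $Z^T\tilde\sigma Z=\sigma$, so the signatures agree. After a change of normal frame, we have $\tilde\sigma=\sigma$ and $\tilde h^\mu(w^s)=h^\mu(w^s)$.

For any tangent vector $w$, the Gauss equations now give
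\be
\sum_\mu\sigma_\mu\left[\tilde h^\mu(w)-h^\mu(w)\right]\wedge h^\mu(w^s)=0\, .
\ee
By Cartan's lemma, each bracket lies in $H_1\cap H_2=\{0\}$, so $\tilde h=h$. Let $\Gamma^\mu_\rho$ be the difference of the two normal connection forms. Subtracting the Codazzi equations gives $\sum_\rho\Gamma^\mu_\rho\wedge h^\rho(w^s)=0$, so $\Gamma=0$ for the same reason. The moving frames of $x$ and $\Phi$ thus obey the same Gauss--Weingarten equations. The linear isometry $O$ that sends one frame to the other has zero derivative, and locally $\Phi=Ox+x_0$.

It remains to pass from the dense open set to the whole domain. The $h^\mu$ are independent on that set, so the image of $x$ lies in no hyperplane. Since $x$ is analytic and $\Lambda_G$ is connected, the partial derivatives of $x$ of positive order span the ambient space at every point. At a given point, choose a basis among them. The matrix that sends these derivatives to the corresponding derivatives of $\Phi$ is smooth nearby and equals $O$ on the dense set. Its derivative vanishes there, and hence on the whole neighborhood by continuity. So $O$ and $x_0$ are constant on the connected domain.

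\subsection*{5. Fourth-order accuracy (Result 3)}

Choose affine coordinates $\eta^1,\dots,\eta^M$ for the fluxes, and put $\theta_r=\sum_l\epsilon_l(\partial_rp_l)\ln p_l$. Then $D_S=\sum_r\Delta\eta^r\Delta\theta_r$ is the interval of the map $\Psi=(\eta,\theta)$ into a space of signature $(M,M)$, and $\partial_s\theta_r=g_{rs}$.

For nonzero multi-indices $I$ and $I'$, acting on the first and second chain respectively,
\be
\partial^I\partial'^{I'}D_\Phi\big|_{P'=P}=-2\ip{\partial^I\Phi}{\partial^{I'}\Phi}\, .
\ee
If $\Phi$ is accurate to fourth order, its first and second derivatives therefore have the same Gram matrix as those of $\Psi$. Suppose that the latter span all $2M$ dimensions at some point of the domain. The Gram matrix then has $M$ positive and $M$ negative eigenvalues, which forces $n_\pm\geq M$.

We have $\partial_r\Psi=(e_r,g_{r\cdot})$ and $\partial_r\partial_s\Psi=(0,C_{rs\cdot})$, where $e_r$ is a unit vector and $C$ is the symmetric tensor with
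\be
C(v,v,v)=-\sum_l\epsilon_l\,v_l^3/p_l^2\, .
\ee
These derivatives span unless $C(v,\cdot,\cdot)=0$ for some $v\neq0$. Assume that this happens at every point of the domain. Near a point where $v\mapsto C(v,\cdot,\cdot)$ has its largest rank, we can choose $v$ as a smooth nonvanishing field. Differentiate $C(v,v,v)=0$ along $v$. The terms in which $v$ is differentiated vanish, since $C(v,\cdot,\cdot)=0$. With $\xi_{ij}=v_{ij}/q_{ij}$, what remains is
\be
0=\sum_l\epsilon_l\frac{v_l^4}{p_l^3}=\sum_i\pi_i\Big[\sum_jP_{ij}\xi_{ij}^4-\Big(\sum_jP_{ij}\xi_{ij}\Big)^4\Big].
\ee
By strict convexity of the fourth power, $\xi_{ij}=v_i/\pi_i$ for every transition. Then $g(v,v)=0$ by (\ref{g}), a contradiction.

\subsection*{6. Isometries (Result 4)}

Let $\varphi$ be the isometry. Result 2(b) gives $x\circ\varphi=Ox+x_0$. We identify $O$ through its action on quadrics.

With four edge-disjoint spanning trees, each state has at least four neighbors and each edge lies on a cycle. Evaluate the $p_l$ and the total mass on the symmetric circulations supported on one edge or one self-transition. Their patterns of zeros are all different, except for the pairs $q_{ij}$ and $q_{ji}$, which a flow around a cycle tells apart. The $p_l$ are thus nonconstant and pairwise nonproportional affine functions on $\Lambda_G$.

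Square roots of distinct squarefree products of such irreducible polynomials are linearly independent over the rational functions. This applies to $1$, $\sqrt{p_l}$ and $\sqrt{p_lp_m}$ with $l<m$. A polynomial of degree at most two that vanishes on $x(\Lambda_G)$ therefore has no linear or mixed terms. Its gradient is normal to the manifold, so it is one of the polynomials $\ip{x}{B_\nu x}+4c$.

By analyticity, the substitution $x\to Ox+x_0$ preserves this family of polynomials. Applied to $\ip{x}{x}$, it gives $x_0=0$, since no linear term may appear. It follows that $O^{-1}B_\nu O$ is diagonal for all $\nu$. For generic $(a,b,c)$ the entries (\ref{nu}) are distinct, so $O$ permutes the coordinate axes. Because $O$ is an isometry and all coordinates are positive, $p_l\circ\varphi=p_{\tau(l)}$ for a permutation $\tau$ that maps states to states and transitions to transitions.

The balance conditions of the image chain read
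\be
\pi_{\tau(i)}=\sum_jq_{\tau(ij)}=\sum_jq_{\tau(ji)}\, .
\ee
They extend by linearity to all circulations. Testing them on a single edge or self-transition shows that $\tau(ij)$ touches both $\tau(i)$ and $\tau(j)$. So $\tau$ acts on the states as a graph automorphism, and it keeps or reverses the direction of each edge.

Finally, the unit flow around a simple cycle remains a circulation only if all of its edges are reversed or none is. If no single state disconnects $G$, any two edges lie on a common simple cycle. The reversal then concerns all edges or none.

\subsection*{7. Continuous time}

For rates $k_{ij}$ with $i\neq j$, put $q_{ij}=\pi_ik_{ij}$ and
\be
x_{ij}=2\sqrt{q_{ij}}\, ,\quad y_i=2\sqrt{\pi_i}\, ,\quad z_i=2\sqrt{\pi_i}\sum_jk_{ij}\, .
\ee
The form $\sum x_{ij}^2-\sum y_iz_i$ has signature $(M+N,N)$. Expanding its interval gives the second line of (\ref{DH}), with $k$ in place of $P$. The symmetrized KL rate is (\ref{DSf}) with $t=\Delta\ln k_{ij}$. The termwise proof of (\ref{sandwich}) is therefore unchanged, and (\ref{sandwich}) implies that the embedding is isometric.

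The quadrics (\ref{quadric}) are replaced by
\be
\sum_{ij}(a_i+b_j)x_{ij}^2-\sum_i(a_i+b_i)y_iz_i-c\sum_iy_i^2=-4c\, ,
\ee
and $B_\nu$ by the self-adjoint operator of this form. A tangent vector now consists of a circulation $v_{ij}$ and an unrelated vector $v_i$ of zero sum, and $v^0=(q,\pi)$. The components of the relation $\sum_{s\geq1}B_{\nu^s}w^s+B_{\nu^0}(x,y,z)/2=0$ include
\be
\sum_s(a^s_i+b^s_j)\,v^s_{ij}=0\, ,\qquad\sum_s(a^s_i+b^s_i)\,v^s_i=0\, .
\label{ct}
\ee
When all $a^s+b^s$ vanish, the remaining components read $\sum_sc^sv^s_i=0$.

Take $v^s_{ij}$ symmetric and nonzero exactly on $T_s$, and let the $k$ vectors $(v^s_i)$ be distinct unit vectors. The first equation in (\ref{ct}) gives (\ref{edge}), and the second gives $\gamma^s=0$. The remaining components then give $c^s=0$. Both steps are rank conditions on matrices that are linear in the $v^s$, so they persist on a dense open set of models, as in Part 2. The case where only $\nu^0$ is present shows that the gradients of the quadrics span the $2N$ normal directions there. The proofs of Results 2(a) and 2(b) now apply as written.

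\end{document}
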